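# The value of external data for analyzing randomized clinical trials: A sharp power envelope

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized clinical trials are often smaller than their investigators would like, and external data offer a way to recover power. Several methods borrow such data while protecting the type I error, but the largest gain available to such methods has not been determined. Classical efficiency bounds do not settle the question, because attaining them presumes that the outcome regression can be learned consistently. In this paper, we give a sharp answer for bounded outcomes and local alternatives under covariate-adaptive randomization: valid testing is equivalent to prediction. Consider any test that is valid for independent patients, whatever the external data. Its power is asymptotically at most that of a z-test whose variance is the out-of-sample error of some prediction rule trained on the external data and blinded trial records. Conversely, every prediction rule is matched by a test that is valid in finite samples. The equivalence has exact constants, holds simultaneously over a family of scenarios, and costs an arbitrarily small relative change in sample size. It requires no condition on sparsity, smoothness, dimension, consistency, or similarity between the data sources. For attainability, we construct a cross-fitted statistic that, under simple randomization, is exactly standard normal whenever the average treatment effect is zero, for every learning algorithm.

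## 1. Introduction

Randomization protects a treatment comparison from bias, but every randomized patient is costly. Investigators therefore look to earlier trials and registries for additional information. Since an external population may differ from the current one in unknown ways, a confirmatory analysis should keep its type I error no matter what the external data contain.

Gu, Liu and Ma (2024) showed that transfer learning can be used for robust inference. They estimate high-dimensional regression coefficients with the help of a source trial and use them for covariate adjustment. Under sparsity and similarity conditions, their estimator has the same limiting variance as the lasso-adjusted estimator, with a weaker requirement on the target sample size. They leave open the treatment of dissimilar sources and of general regression functions.

Behind these problems lies a more basic one: *how much power can external data add to a valid analysis, and can any method do better than covariate adjustment?* If the trial alone can learn the outcome regression, the semiparametric bound is attained without external data. The regime that matters is thus the one in which the regression cannot be learned from the trial, and perhaps not from both sources together.

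In this paper, we solve the problem in that regime. Informally, a trial with $n$ patients and allocation ratio $\pi$ has, at an average effect $\tau$, the best attainable power

$$
\Phi\left(\tau\sqrt{\frac{n\pi(1-\pi)}{R}}-z_\alpha\right),
$$

where $R$ is the smallest mean squared error with which a new patient's outcome can be predicted from the external data and about $n$ trial records. The precise statement is Theorem 3. Its proof addresses two challenges: an *upper bound on power* and an *inference method*.

For the first challenge, we must bound all valid tests, including those with no influence function. The usual least favorable null uses the true regression residual and gives only the semiparametric bound. We instead alter the treatment effects of a small, hidden set of patients, in a direction computed from the records of the others. We show that the resulting null is indistinguishable from a tilt along the leave-one-out prediction residuals. The Neyman–Pearson lemma then gives the sharp constant.

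For the second challenge, the predictor must be trained on almost the whole trial, although it may be inconsistent and unstable. Cross-fitted folds are then dependent. We test each fold and then resample it so that it becomes independent of its own p-value, before it is used to train later predictors. The fold p-values are exactly independent and uniform.

### 1.1 Related works

*Borrowing with type I error control.* Kopp-Schneider, Calderazzo and Wiesenfarth (2020) showed that borrowing cannot increase power when a uniformly most powerful test exists. Prognostic adjustment (Schuler et al., 2022; Liao et al., 2023), transfer learning (Gu, Liu and Ma, 2024) and calibration (Ma, Wu and Zhang, 2026) obtain gains through covariates. These works study particular procedures and do not bound the gain over all valid tests.

*Efficiency bounds.* Hahn (1998) derived the semiparametric bound for the average treatment effect, and Rafi (2023) extended it to covariate-adaptive randomization. Robins and Ritov (1997) stressed that such bounds can be misleading in high dimensions. Klaassen (1987) showed that asymptotically linear estimation requires consistent estimation of the influence function. Theorem 3 gives a quantitative counterpart for trials when consistent estimation is impossible.

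*Prediction and covariate adjustment.* Wager et al. (2016) and Wu and Gagnon-Bartsch (2018) related the variance of adjusted estimators to prediction error. Jiang et al. (2023) treated linear adjustment with proportionally many covariates. The closest converse is due to Spiess (2025), who characterized unbiased estimators as leave-out adjustments; the idea is related to the bound of Godambe and Joshi (1965). Those arguments use exact unbiasedness, whereas we assume only an inequality on the rejection probability.

*Finite-sample inference and cross-fitting.* Valid and efficient tests for a single mean were given by Romano and Wolf (2000) and Zhu and Duchi (2026). Fava (2026) proved a central limit theorem for nonregular cross-fitting under stability and locality conditions. Our resampling step borrows the randomly rooted path of Besag and Clifford (1989) and Neal (1994). It cancels an unknown normalizing constant in the spirit of Murray, Ghahramani and MacKay (2006). Our upper bound uses the standard second-moment method and a decorrelation argument related to the pinning lemma of Montanari (2008).

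### 1.2 Paper outline

Section 2 sets up the framework. Section 3 treats unbiased estimators as a preliminary. Section 4 develops the exact test, and Section 5 states the power envelope. Section 6 computes the envelope in an example, and Section 7 concludes. Proofs are in the Appendix.

## 2. Framework and notations

Patient $i$ has covariates $X_i$ in a standard Borel space, which may change with $n$, and potential outcomes $Y_i(0),Y_i(1)$ in a set $\mathcal Y\subset[0,1]$. Write $W_i=(X_i,Y_i(0),Y_i(1))$. The covariates include a stratum label $B_i\in\{1,\dots,K\}$. The treatment is $A_i\in\{0,1\}$, and $Y_i=Y_i(A_i)$. We call $O_i=(X_i,Y_i,A_i)$ the *record* and $C_i=(X_i,Y_i)$ the *blinded record*. The external data $D$ may have any form and are independent of the trial.

The target allocation in stratum $k$ is a fixed $\pi_{[k]}\in(0,1)$. For $x$ in stratum $k$, let

$$
\pi(x)=\pi_{[k]},\qquad \sigma^2(x)=\pi(x)\{1-\pi(x)\},\qquad \xi_i=\frac{A_i-\pi(X_i)}{\sigma(X_i)}.
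$$

Fix stratum probabilities $p_{[k]}>0$.

**Assumption 1.**

1. Given $(B_1,\dots,B_n)$, the assignments are drawn by a fixed rule, independently of the patients' other variables and of $D$.
2. If the $B_i$ are i.i.d. with probabilities $p_{[k]}$, the treated fraction of stratum $k$ converges in probability to $\pi_{[k]}$.

This is the two-arm form of the design assumption in Gu, Liu and Ma (2024). It covers stratified blocks, stratified biased coins and, with a common allocation ratio, minimization. By *simple randomization* we mean independent Bernoulli$\{\pi(X_i)\}$ assignments.

Let $\mathcal N(\tau_0)$ be the set of laws under which $W_1,\dots,W_n$ are independent patients listed in uniformly random order, each with $E\{Y(1)-Y(0)\}=\tau_0$. A possibly randomized test $\phi(O_1,\dots,O_n,D)$ is **valid** if its rejection probability is at most $\alpha$ under every law in $\mathcal N(0)$ and for every value of $D$.

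The patients need not be identically distributed, so different centers may recruit from different populations. The class $\mathcal N(0)$ contains both the i.i.d. null of zero average effect and Fisher's sharp null for a fixed set of patients. Remark 3 treats other notions of validity.

Power is evaluated over a family $\Theta_n$ of *scenarios*. A scenario $\theta$ specifies a law for $D$ and a common law for i.i.d. patients, with stratum probabilities $p_{[k]}$ and average effect $\tau_\theta\ge0$. Any belief about how the two sources are related is expressed through the choice of $\Theta_n$.

**Assumption 2.** There are a constant $c>0$ and a nondegenerate probability measure $\nu$ on $\mathcal Y$, both independent of $n$, such that the conditional $\nu$-densities $p_{\theta,a}(y\mid x)$ of $Y(a)$ satisfy

$$
c\le p_{\theta,a}\le 1/c,\qquad |p_{\theta,1}-p_{\theta,0}|\le 1/(c\sqrt n).
$$

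For each $n$, the family $\Theta_n$ is totally bounded in total variation.

The first condition says that outcomes are noisy. For a binary endpoint, it keeps risks away from zero and one. The second describes local alternatives. The last is technical: it allows finite families of any size, and no bound on covering numbers is used. Assumption 2 plays no role in validity.

Let $P_\theta$ be the law of a blinded record. Its conditional outcome density is $p_\theta=\pi p_{\theta,1}+(1-\pi)p_{\theta,0}$. For a function $m$ with values in $[0,1]$, define

$$
V_\theta(m)=\int\frac{\{y-m(x)\}^2}{\sigma^2(x)}\,dP_\theta,\qquad \delta_\theta=\sqrt n\,\tau_\theta,\qquad \Psi(\delta,V)=\Phi\left(\frac{\delta}{\sqrt V}-z_\alpha\right),
$$

where $z_\alpha=\Phi^{-1}(1-\alpha)$. Under Assumption 2, $\delta_\theta$ is bounded and $V_\theta(m)$ lies between two positive constants. We also write $\|f\|_\theta^2=\int f^2\sigma^{-2}dP_\theta$.

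A **learner** with $N$ records is a possibly randomized measurable rule that maps $(D,C_1,\dots,C_N)$ to a $[0,1]$-valued function $\hat m$. We compare

$$
\mathrm{pow}_\theta(\phi)=E_\theta\phi\qquad\text{and}\qquad \mathrm{pred}_\theta(\hat m)=E_\theta\Psi\{\delta_\theta,V_\theta(\hat m)\},
$$

where the training records are i.i.d. from $P_\theta$. The second quantity is the nominal power of a z-test whose variance is the learner's weighted prediction error.

## 3. Unbiased estimators and prediction

The role of $V_\theta$ is easiest to see for unbiased estimators. The following variant of the characterization of Spiess (2025) is included for orientation.

**Proposition 1.** Under simple randomization, let $\hat\tau$ be unbiased for the average effect for every i.i.d. law and every value of $D$. There is a learner $\hat m$ with $n-1$ records such that

$$
n\,\mathrm{var}_\theta(\hat\tau)\ge E_\theta V_\theta(\hat m)
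$$

in every scenario with $Y(1)=Y(0)$. Conversely, for any learner, the leave-one-out estimator $n^{-1}\sum_i\xi_i\{Y_i-\hat m_{-i}(X_i)\}/\sigma(X_i)$ is unbiased and attains equality in these scenarios.

Proposition 1 does not cover biased borrowing rules whose tests are calibrated to level $\alpha$. Nor does it supply a valid test. We address the second issue first.

## 4. Exact inference with an arbitrary learner

### 4.1 Context and algorithm

We begin with simple randomization. Let $g$ be a function of a record with $|g|\le1$, and let $g^+,g^-$ be its positive and negative parts. For a list of records $\mathbf o=(o_1,\dots,o_b)$, put $G^\pm(\mathbf o)=\sum_i g^\pm(o_i)$.

An *up-step* acts on a list and its weight, and consumes one unused reserve record $o'$.

- With probability $1-g^+(o')$, the list and weight are unchanged.
- Otherwise, choose $i$ with probability $g^-(o_i)/G^-(\mathbf o)$ and replace $o_i$ by $o'$, obtaining $\tilde{\mathbf o}$. Multiply the weight by $G^-(\mathbf o)/G^+(\tilde{\mathbf o})$.

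If a replacement is called for and $G^-(\mathbf o)=0$, the step leads to an absorbing state $\dagger$ of weight zero. A *down-step* is defined by exchanging $+$ and $-$.

**Algorithm 1: Cross-fitting with resampled folds.**

Fix $\tau_0\in[-1,1]$. Split the records by index into $J\ge2$ folds of size $b$ and $J$ reserves of size $r$, where $J(b+r)\le n$. For $j=1,\dots,J$:

1. Train $\hat m_j$ on $D$ and the blinded records *currently* in the other folds. With $M_0=1+\max_x\sigma^{-2}(x)$, set
$$
g(O)=M_0^{-1}\big[\xi\{Y-\hat m_j(X)\}/\sigma(X)-\tau_0\big].
$$
2. Draw $T$ uniformly from $\{0,\dots,r\}$. Let $\mathbf o_T$ be fold $j$, with weight $w_T=1$. Using reserve $j$, generate $(\mathbf o_l,w_l)$ by successive up-steps for $l=T+1,\dots,r$ and by successive down-steps for $l=T-1,\dots,0$.
3. With an independent uniform variable $U_0$ on $(0,1)$, set
$$
U_j=\frac{\sum_{l<T}w_l+U_0w_T}{\sum_{l=0}^r w_l}.
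$$
4. Draw $T^*$ with probabilities proportional to $w_l$, and replace fold $j$ by $\mathbf o_{T^*}$.

The output is $Z=J^{-1/2}\sum_{j=1}^J\Phi^{-1}(U_j)$. The test rejects when $Z>z_\alpha$.

### 4.2 Theoretical results

**Theorem 1.** Under simple randomization, $Z$ is exactly $\mathrm N(0,1)$ under every law in $\mathcal N(\tau_0)$, for every value of $D$, every learner, and all admissible $n,J,b,r$.

Treatment effects may be arbitrarily heterogeneous in this theorem. Inverting the test over $\tau_0$ gives confidence sets with exact coverage.

**Theorem 2.** Suppose that Assumption 2 holds under simple randomization. Take $\tau_0=0$, $J$ fixed, $r=\lceil n^{2/3}\rceil$ and $b=\lfloor n/J\rfloor-r$. Along any sequence of scenarios and learners,

$$
Z=Z^\circ+\frac{\delta_\theta}{J}\sum_{j=1}^J V_\theta(\hat m_j)^{-1/2}+o_p(1),
$$

where the conditional law of $Z^\circ$ given $(D,C_1,\dots,C_n)$ converges in probability to $\mathrm N(0,1)$.

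In particular, suppose that the learner trained on $(J-1)b$ i.i.d. records has $V_\theta(\hat m)\le\bar V_n+o_p(1)$ for constants $\bar V_n$. Then the power is at least $\Psi(\delta_\theta,\bar V_n)-o(1)$.

**Remark 1.** Under a general design satisfying Assumption 1, we first extract a simply randomized subtrial by the matching in Appendix A.2. The test remains valid in finite samples. If the discarded fraction tends to zero slowly enough, the limiting power is unchanged.

**Remark 2.** The learner may be a transfer lasso or a nonlinear method. It may also select external patients by comparing them with the trial records. No correction for that selection is needed.

## 5. The power envelope

We can now state the main result.

**Theorem 3.** Suppose that Assumptions 1 and 2 hold, and fix $\eta\in(0,1)$. For all sufficiently large $n$:

1. For every valid test $\phi$, there is a learner $\hat m$ with at most $(1+\eta)n$ records such that
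$$
\mathrm{pow}_\theta(\phi)\le\mathrm{pred}_\theta(\hat m)+\eta\qquad\text{for all }\theta\in\Theta_n.
$$
2. For every learner $\hat m$ with at most $(1-\eta)n$ records, there is a valid test $\phi$ such that
$$
\mathrm{pow}_\theta(\phi)\ge\mathrm{pred}_\theta(\hat m)-\eta\qquad\text{for all }\theta\in\Theta_n.
$$

The required size of $n$ depends only on $\eta,\alpha,c,\nu$, the stratum probabilities and the design.

Since each comparison holds for all scenarios at once, the theorem identifies maximin power, prior-averaged power, and the possible trade-offs between similar and dissimilar sources. The tests in part 1 are unrestricted. They may pool external controls, use adaptive priors, or model the unblinded data. None of these devices improves asymptotically on blinded prediction.

**Remark 3.** Part 1 also holds for two other classes of tests:

- Tests with rejection probability exactly $\alpha$ under every i.i.d. null law. These include all unbiased tests in the i.i.d. model.
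- Tests of level $\alpha$ for Neyman's finite-population hypothesis $\sum_i\{Y_i(1)-Y_i(0)\}\le0$.

In both cases the requirement is imposed for every value of $D$.

Let $m_\theta(x)=E_\theta(Y\mid X=x)$ and $V_\theta^{\rm eff}=V_\theta(m_\theta)$. Under Assumption 2, $V_\theta^{\rm eff}$ equals the bound of Hahn (1998) and Rafi (2023) up to $O(n^{-1/2})$. Moreover,

$$
V_\theta(m)=V_\theta^{\rm eff}+\|m-m_\theta\|_\theta^2. \tag{1}
$$

Thus the correction to the classical bound is exactly the error in learning the regression function.

**Corollary 1.** Under Assumptions 1 and 2, suppose that $\delta_\theta$ is bounded away from zero. If valid tests attain power $\Psi(\delta_\theta,V^{\rm eff}_\theta)-o(1)$ uniformly on $\Theta_n$, then there are learners with $n+o(n)$ records such that $\sup_\theta E_\theta\|\hat m-m_\theta\|_\theta^2\to0$. Conversely, that power is attainable if such learners exist with at most $(1-\eta)n$ records for some fixed $\eta>0$.

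This follows from (1) by letting the tolerance in Theorem 3 tend to zero slowly, because $-\partial\Psi/\partial V$ lies between two positive constants.

## 6. A high-dimensional example

Consider a binary outcome, one stratum and equal allocation. The covariate is uniform on $p$ categories, such as genotype combinations. The source trial has $n^{(s)}$ patients, with $n/p\to\lambda\in(0,\infty)$ and $n^{(s)}/p\to\lambda^{(s)}\in[0,\infty)$.

Fix $\beta\in(0,1)$. In category $x$, the response probability is $(1+\beta\kappa_x^{(s)})/2$ in the source trial. In the treatment and control arms of the target trial, it is $(1+\beta\kappa_x\pm\delta/\sqrt n)/2$, with $\delta>0$. We average power over i.i.d. pairs of fair signs $(\kappa_x,\kappa_x^{(s)})$ with correlation $\rho$.

Let $S_x$ and $S_x^{(s)}$ be the numbers of responders minus nonresponders in category $x$ in the two trials. With $\vartheta=\operatorname{artanh}\beta$, Bayes' rule gives the posterior mean

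$$
\hat\kappa_x=\tanh\big[\vartheta S_x+\operatorname{artanh}\{\rho\tanh(\vartheta S_x^{(s)})\}\big].
$$

For any learner,

$$
V_\theta(\hat m)=1-\beta^2+p^{-1}\sum_x\{2\hat m(x)-1-\beta\kappa_x\}^2.
$$

Given the training data, the $\kappa_x$ are independent. Hence this quantity is within $O_p(p^{-1/2})$ of its conditional mean. That mean is at least $1-\beta^2p^{-1}\sum_x\hat\kappa_x^2$, with equality for $\hat m(x)=(1+\beta\hat\kappa_x)/2$.

The counts in any two categories are asymptotically independent Poisson variables. The last bound therefore converges in probability to

$$
V^*=1-\beta^2E\hat\kappa_1^2,
$$

computed with Poisson$(\lambda)$ target patients and Poisson$(\lambda^{(s)})$ source patients in the category. Since $V^*$ is continuous in $\lambda$, Theorem 3 shows that the best average power among all valid tests converges to $\Phi(\delta/\sqrt{V^*}-z_\alpha)$.

Here $V^*$ lies strictly between the semiparametric bound $1-\beta^2$ and the unadjusted variance $1$. External data strictly reduce it if and only if $\rho\ne0$ and $\lambda^{(s)}>0$. As $\lambda\to0$ and $\lambda^{(s)}\to\infty$, we have $V^*\to1-\beta^2\rho^2$. In that limit, a very large source trial saves exactly the fraction $\beta^2\rho^2$ of the patients.

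## 7. Discussion

In this paper, we showed that under strict type I error control, the value of external data is their value for predicting outcomes in the current trial. We also constructed a finite-sample valid test that realizes this value. The search for better borrowing methods in this setting therefore reduces to the search for better transfer learners.

Several limits should be noted. The envelope concerns two arms and bounded, noisy outcomes whose conditional treatment effects are of order $n^{-1/2}$. Theorem 1 allows large effect heterogeneity, but we do not claim optimality there. The upper bound does not cover biased tests whose level is guaranteed only for identically distributed patients. The optimal learner may be hard to compute, although Theorem 2 applies to any practical one. Finally, Algorithm 1 is randomized and sets aside a vanishing fraction of the patients, and we have not studied its small-sample power numerically. Extensions to multiple arms and censored outcomes remain open.

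# Appendix

Throughout, $M$ denotes constants depending only on $c,\nu,\alpha$ and the $\pi_{[k]}$. Limits are taken along arbitrary sequences of scenarios, priors and procedures, which gives the stated uniformity. We write $[n]=\{1,\dots,n\}$, $C=(C_1,\dots,C_n)$ and $A=(A_1,\dots,A_n)$.

## A. General reductions under covariate-adaptive randomization

### A.1 From identical to independent patients

Suppose that a bounded function $\varphi(W_1,\dots,W_n)$ has mean $\alpha$ under every i.i.d. law with effect $\tau_0$. For laws $F_1,\dots,F_n$ with this effect and $t_i\ge0$,

$$
\int\varphi\,d\Big(\sum_it_iF_i\Big)^{\otimes n}=\alpha\Big(\sum_it_i\Big)^n.
$$

Comparing the coefficients of $t_1\cdots t_n$ shows that $\varphi$ has mean $\alpha$ under every law in $\mathcal N(\tau_0)$.

### A.2 Changing the design

We use a reordering within strata similar to that of Bugni, Canay and Shaikh (2018). Suppose that $n_1$ exchangeable patients are assigned by one design, and that we want a trial of size $n_2\le n_1$ under a second design. Both designs satisfy Assumption 1.

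Run the second design on $B_1,\dots,B_{n_2}$ to obtain $\tilde A$. Declare success if every stratum-by-arm cell contains at least as many patients as $\tilde A$ requires. On success, choose a stratum-preserving permutation $\varsigma$, as a function of $(B,A,\tilde A)$, such that $A_{\varsigma(i)}=\tilde A_i$ for $i\le n_2$. Otherwise let $\varsigma$ be the identity.

Given $(B,A,\tilde A)$, the law of the patients is invariant under stratum-preserving permutations. Thus $(W_{\varsigma(i)},\tilde A_i)_{i\le n_2}$ has the law of the desired trial, and its records are observed on success.

Apply a test for the second design on success, and do not reject otherwise. Validity is preserved, because the first $n_2$ patients of a null law follow a mixture of null laws. The loss of power is at most the failure probability. This tends to zero when $n_2\to\infty$ and $n_2/n_1$ is bounded away from one.

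### A.3 The no-effect law

Under simple randomization, let $\mathbb P_0$ be the law under which $(D,C)$ is as in scenario $\theta$, and the $A_i$ are independent Bernoulli$\{\pi(X_i)\}$ given $(D,C)$. This is the observed law when $Y(1)=Y(0)$. Put

$$
u_\theta=\sqrt n\,\sigma\,\frac{p_{\theta,1}-p_{\theta,0}}{p_\theta},\qquad u_i=u_\theta(C_i),\qquad L(s)=\prod_{i=1}^n\Big(1+\frac{\xi_is_i}{\sqrt n}\Big).
$$

The scenario has density $L(u)$ with respect to $\mathbb P_0$. Moreover, $|u_\theta|\le M$ and

$$
\int u_\theta p_\theta\,d\nu=0\ \text{ for each }x,\qquad \int u_\theta\,\frac{y}{\sigma}\,dP_\theta=\delta_\theta,\qquad E_0L(u)^2\le M. \tag{2}
$$

The last bound implies that terms that are $o_p(1)$ under $\mathbb P_0$ are also $o_p(1)$ under the scenario.

### A.4 From priors to all scenarios

Both valid tests and learners are closed under random mixing. For fixed $n$, the functions $\mathrm{pow}_\theta(\phi)$ and $\mathrm{pred}_\theta(\hat m)$ are Lipschitz in $\theta$ for total variation, uniformly over the procedures in Theorem 3. We may therefore pass to a finite net of $\Theta_n$ and apply the minimax theorem on that net.

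Consequently, it suffices to prove each part of Theorem 3, with additive error $\eta/2$, after averaging over an arbitrary finitely supported prior $\Pi$. The procedure constructed may depend on $\Pi$.

Let $\mathbb E$ denote expectation when $\theta\sim\Pi$ and the data follow $\mathbb P_0$. For a finite index set $S$ and a record $(X,Y)$ outside it, define the predictive density

$$
q_S(y\mid X)=\mathbb E\{p_\theta(y\mid X)\mid D,C_S,X\}\in[c,1/c].
$$

Let $m_S(X)$ and $v_S(X)$ be its mean and variance. Set $\ell(k)=\mathbb E\int q_{[k]}(y\mid X)^2\nu(dy)$. For $S\subset S'$ and $X$ outside $S'$, the tower property gives

$$
\mathbb E\int\{q_{S'}(y\mid X)-q_S(y\mid X)\}^2\nu(dy)=\ell(|S'|)-\ell(|S|). \tag{3}
$$

Thus $\ell$ is nondecreasing, and it is bounded by $1/c$. A subscript $-S$ will stand for $[n]\setminus S$.

## B. Proof of main theorems

### B.1 Proof of Proposition 1

Averaging over permutations and auxiliary randomness does not increase variance. We may thus take $\hat\tau$ symmetric and nonrandomized. Apply the argument of A.1 to point masses with effects $\tau_i$, now with right-hand side $(\sum t_i\tau_i)(\sum t_i)^{n-1}$. It shows that, for fixed patients, $\hat\tau$ has mean $n^{-1}\sum_i\tau_i$.

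Fix $D$ and patients $2,\dots,n$ with no effect. Let $T_a(x,y)$ be the mean of $\hat\tau$ when the first record is $(x,y,a)$. For all $y_0,y_1\in\mathcal Y$,

$$
\pi(x)T_1(x,y_1)+\{1-\pi(x)\}T_0(x,y_0)=(y_1-y_0)/n.
$$

Hence $y_1-n\pi(x)T_1(x,y_1)=y_0+n\{1-\pi(x)\}T_0(x,y_0)$ depends on neither $y_0$ nor $y_1$. Call it $\hat m_{-1}(x)$. In a no-effect scenario,

$$
E(\hat\tau\xi_i\mid D,C)=\frac{Y_i-\hat m_{-i}(X_i)}{n\sigma(X_i)}.
$$

The $\xi_i$ are conditionally orthonormal, so Bessel's inequality gives the bound. Clipping $\hat m$ to $[0,1]$ only lowers its error.

For the converse, $\hat m_{-i}$ is independent of patient $i$, which gives unbiasedness. Conditional orthonormality gives the variance. ∎

### B.2 Proof of Theorem 1

Fix $D$. By A.1, it suffices to consider i.i.d. records with law $P$ and effect $\tau_0$. For every fixed predictor, the function $g$ in Step 1 satisfies $|g|\le1$ and $Pg=0$.

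We claim that, before stage $j$, the variables $U_1,\dots,U_{j-1}$ are i.i.d. uniform, and that the current folds and unused reserves are i.i.d. from $P$ and independent of them. This is clear for $j=1$.

At stage $j$, condition on the other folds, the later reserves, the earlier $U$'s and the learner's fresh random seed. Then $g$ is fixed, while fold $j$ and its reserve remain i.i.d. By Lemma 1, $U_j$ is uniform and independent of the replacement fold, which has law $P^{\otimes b}$. This conditional law does not depend on the conditioning variables, so the claim holds at stage $j+1$.

Thus $U_1,\dots,U_J$ are i.i.d. uniform. ∎

### B.3 Proof of Theorem 2

Write $V_j=V_\theta(\hat m_j)$ and $e_{ji}=\{Y_i-\hat m_j(X_i)\}/\sigma(X_i)$. By the preceding proof, under $\mathbb P_0$ the predictor $\hat m_j$ is trained on i.i.d. records and is independent of fold $j$ and its reserve. Lemma 2, Chebyshev's inequality and (2) give

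$$
\Phi^{-1}(U_j)=\frac{\sum_i\xi_ie_{ji}}{\sqrt{bV_j}}+o_p(1),\qquad \frac1b\sum_ie_{ji}^2=V_j+o_p(1),\qquad \frac1b\sum_iu_ie_{ji}=\delta_\theta+o_p(1).
$$

The sums run over the original fold $j$. By (2), these relations also hold under the scenario.

Let $\mathcal F_j$ be generated by $(D,C)$, all learner seeds, the assignments in the first $j$ folds and reserves, and the random choices in the first $j$ stages. Because the learner is blinded, $\hat m_j$ is $\mathcal F_{j-1}$-measurable.

Under the scenario and given $\mathcal F_{j-1}$, the $\xi_i$ in fold $j$ are independent and bounded. They have means $u_i/\sqrt n$ and variances $1+O(n^{-1/2})$. By the Berry–Esseen theorem and $b/n\to1/J$, the conditional law of

$$
\zeta_j=\frac{\sum_i\xi_ie_{ji}}{\sqrt{bV_j}}-\frac{\delta_\theta}{\sqrt{JV_j}}
$$

converges in probability to $\mathrm N(0,1)$. Each $\zeta_j$ is $\mathcal F_j$-measurable. Successive conditioning of characteristic functions now proves the expansion with $Z^\circ=J^{-1/2}\sum_j\zeta_j$.

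For the last assertion, $V_j\le\bar V_n+o_p(1)$ holds under $\mathbb P_0$, and hence under the scenario. ∎

### B.4 Proof of Theorem 3, part 1

**Step 1: Choosing the sample size.** Fix a prior $\Pi$ and a small $\gamma>0$. By A.2, at a loss of $o(1)$ in power, we may replace $\phi$ by a valid test under simple randomization with $n_1=\lceil(1+\gamma)n\rceil$ patients.

Since $\ell$ is monotone and bounded, the pigeonhole principle gives $N\in[n_1,(1+\gamma)n_1]$ with $\ell(N)-\ell(N-\lceil2N^{3/4}\rceil)=O(n^{-1/4})$. Regard $\phi$ as a test on $N$ patients and average it over permutations. Its power is unchanged, and it now has level $\alpha$ for independent null patients in any fixed order.

Replacing $\sqrt n\,\tau_\theta$ by $\sqrt N\tau_\theta$ changes $\Psi$ by $O(\gamma)$. We may therefore rename $N$ as $n$ and assume

$$
\ell(n)-\ell(n-\lceil2n^{3/4}\rceil)\to0. \tag{4}
$$

With $V=V_\theta(m_{[n]})$, it remains to prove

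$$
\mathbb E\{\phi L(u)\}\le\mathbb E\Psi(\delta_\theta,V)+o(1). \tag{5}
$$

**Step 2: A least favorable null.** Let $\epsilon=n^{-1/4}$. Draw i.i.d. Bernoulli$(\epsilon)$ variables $I_i$, independently of everything else, and let $\mathcal I=\{i:I_i=1\}$. Define

$$
h(x,y)=\frac{y-m_{-\mathcal I}(x)}{\sigma(x)}\,\frac{q_{-\mathcal I}(y\mid x)}{p_\theta(y\mid x)},\qquad \tilde V=\int\frac{v_{-\mathcal I}(x)}{\sigma^2(x)}\,dP_\theta,\qquad f=u_\theta-\frac{\delta_\theta}{\tilde V}h.
$$

Assumption 2 gives $\tilde V\ge1/M$ and $|f|\le M$. Also, $\int hp_\theta\,d\nu=0$ and $\int hy\sigma^{-1}dP_\theta=\tilde V$. By (2),

$$
\int fp_\theta\,d\nu=0\ \text{ for each }x,\qquad \int f\,\frac y\sigma\,dP_\theta=0. \tag{6}
$$

Condition on $\mathcal H=(\theta,D,\mathcal I,C_{-\mathcal I})$ and consider the following independent patients.

- A patient $i\notin\mathcal I$ has covariate $X_i$ and both potential outcomes equal to $Y_i$.
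- A patient $i\in\mathcal I$ has covariates drawn as under $P_\theta$, and $Y(a)$ has conditional density
$$
p_\theta\left\{1+\frac{(a-\pi)f}{\sigma\epsilon\sqrt n}\right\}.
$$

By (6) and $\epsilon\sqrt n\to\infty$, these are densities for large $n$, and every patient has expected effect zero. The observed data have density $L(s)$ with respect to $\mathbb P_0(\cdot\mid\mathcal H)$, where $s_i=I_if(C_i)/\epsilon$. Validity gives

$$
\mathbb E\{\phi L(s)\mid\mathcal H\}\le\alpha. \tag{7}
$$

**Step 3: Identifying the mixture.** Define

$$
e_i=\frac{Y_i-m_{-i}(X_i)}{\sigma(X_i)},\qquad \rho_i=\frac{q_{-i}(Y_i\mid X_i)}{p_\theta(Y_i\mid X_i)},\qquad t=\frac{\delta_\theta}{V},\qquad \tilde t=\frac{\delta_\theta}{\tilde V},\qquad \bar s_i=u_i-te_i.
$$

Let $\Lambda(\mu)=\exp(z_\alpha\mu-\mu^2/2)$, $\lambda=\Lambda(\delta_\theta/\tilde V^{1/2})$ and $\bar\lambda=\Lambda(\delta_\theta/V^{1/2})$. All these quantities are bounded. By Lemma 3(ii), $t-\tilde t$ and $\lambda-\bar\lambda$ tend to zero in probability. We show that

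$$
\Delta=\mathbb E\{\lambda L(s)-\bar\lambda L(\bar s)\mid D,C,A\}\longrightarrow0\quad\text{in }L^2. \tag{8}
$$

Given $(D,C)$, the pair $(\theta,\mathcal I)$ is independent of $A$. Let primes denote quantities computed from a conditionally independent copy $(\theta',\mathcal I')$. Averaging over $A$ turns $L(s)L(s')$ into

$$
k(s,s')=\prod_i(1+s_is_i'/n).
$$

Therefore

$$
\mathbb E\Delta^2=\mathbb E\big[\lambda'\{\lambda k(s,s')-\bar\lambda k(\bar s,s')\}-\bar\lambda'\{\lambda k(s,\bar s')-\bar\lambda k(\bar s,\bar s')\}\big].
$$

Put $\omega_i=1+I_i/\epsilon$. Then $|s_i|,|\bar s_i|\le M\omega_i$, and

$$
\mathbb E\omega_i=2,\qquad \mathbb E\omega_i^2\le4/\epsilon,\qquad \omega_i\omega_i'/n\le4n^{-1/2}.
$$

For large $n$, the square of each $k$ above is at most $\prod_i(1+3M^2\omega_i\omega_i'/n)$. This product has mean at most $e^{12M^2}$, so all four terms are uniformly integrable.

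Write $\langle s,s'\rangle=n^{-1}\sum_is_is_i'$. Each $\log k$ equals the corresponding inner product, which is $O_p(1)$, plus $o_p(1)$. Thus (8) follows if $\langle s-\bar s,\chi\rangle\to0$ in probability for $\chi\in\{s',\bar s'\}$. Decompose

$$
s_i-\bar s_i=\frac{I_i}{\epsilon}\{te_i\rho_i-\tilde th(C_i)\}+\Big(\frac{I_i}{\epsilon}-1\Big)(u_i-te_i\rho_i)+te_i(1-\rho_i).
$$

We bound the inner product of each term with $\chi$. Recall that $|\chi_i|\le M\omega_i'$, and that $\mathcal I'$ is independent of $(\theta,\mathcal I,D,C)$.

For the first term, the mean absolute value is at most

$$
M\,\mathbb E\Big\{|t-\tilde t|\frac{|\mathcal I|}{n\epsilon}\Big\}+M\,\mathbb E\big\{|h(C_1)-e_1\rho_1|\ \big|\ I_1=1\big\}.
$$

This tends to zero by Lemma 3(i) and (ii).

For the second term, condition on $(\theta,\theta',\mathcal I',D,C)$. The summands are then independent and centered, so the second moment is at most $M/(\epsilon^2n)\to0$.

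For the third term, remove the bounded factor $t$ and condition on $(\theta',\mathcal I',D,C)$. This fixes $e_i\chi_i$ and leaves $\theta$ with its posterior law. By Lemma 3(iii), the second moment is at most

$$
\frac{M}{\epsilon n}+M\,\mathbb E|\mathrm{cov}(\rho_1,\rho_2\mid D,C)|\longrightarrow0.
$$

This proves (8).

**Step 4: The Neyman–Pearson bound.** Since $\lambda$ is a function of $\mathcal H$, (7) and (8) imply $\mathbb E\{\phi\bar\lambda L(\bar s)\}\le\alpha\mathbb E\bar\lambda+o(1)$. Hence

$$
\mathbb E\{\phi L(u)\}\le\mathbb E\{L(u)-\bar\lambda L(\bar s)\}^++\alpha\mathbb E\bar\lambda+o(1). \tag{9}
$$

Given $(\theta,D,C)$, both $L(u)$ and $L(\bar s)$ define product Bernoulli laws for large $n$, because $u$ and $\bar s$ have bounded entries. With $\mu=\delta_\theta/\sqrt V$, Lemma 3(ii) gives

$$
\langle u-\bar s,u-\bar s\rangle=t^2\,n^{-1}\sum_ie_i^2=\mu^2+o_p(1).
$$

By Taylor expansion and the central limit theorem, $\log\{L(u)/L(\bar s)\}$ is asymptotically $\mathrm N(-\mu^2/2,\mu^2)$ under the law defined by $L(\bar s)$. Writing $E_{\bar s}$ for expectation under that law, the conditional mean of the positive part in (9) is

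$$
1-E_{\bar s}\min\{L(u)/L(\bar s),\bar\lambda\}=\Phi(\mu-z_\alpha)-\alpha\bar\lambda+o_p(1).
$$

The integrand is bounded and continuous in the log likelihood ratio, so this also holds when $\mu\to0$. Substitution in (9) proves (5). Taking $\gamma$ small and applying A.4 completes the proof. ∎

**Proof of Remark 3.** Tests in the first class are valid by A.1. Unbiased tests belong to that class by continuity of the power function.

For the second class, replace $\delta_\theta$ by $\delta_\theta+\gamma$ in the definitions of $f,t,\tilde t,\lambda,\bar\lambda$ and $\mu$. Couple the two potential outcomes of each patient in $\mathcal I$ maximally. They then differ with probability $O\{1/(\epsilon\sqrt n)\}$, and their expected difference is $-\gamma/(\epsilon\sqrt n)$.

The original test is applied to a uniformly chosen subset containing a nonvanishing fraction of the patients. The total effect in that subset has mean of order $-\gamma\sqrt n$ and variance $O(\sqrt n)$. It is therefore negative with probability tending to one. Thus (7) holds up to $o_p(1)$. The rest of the proof is unchanged, with an additional error $O(\gamma)$. ∎

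### B.5 Proof of Theorem 3, part 2

By A.2, we may assume simple randomization, at the cost of an arbitrarily small fraction of the patients. Fix a prior $\Pi$. Let $R(k)=\mathbb EV_\theta(m_{[k]})$, which is bounded and nonincreasing.

Suppose that $\tilde m$ is determined by $(D,C_{[N]})$ and by randomness that is conditionally independent of $\theta$ given these data. Since $m_{[N]}$ is a conditional mean,

$$
\mathbb EV_\theta(\tilde m)=R(N)+\mathbb E\|\tilde m-m_{[N]}\|_\theta^2,\qquad |V_\theta(\tilde m)-V_\theta(m_{[N]})|\le M\|\tilde m-m_{[N]}\|_\theta. \tag{10}
$$

Fix $\gamma<\eta/3$ and then a large $J$. By the pigeonhole principle, there is $N\in[(1-\gamma)n,n]$ such that $N_0=N-\lceil3n/J\rceil$ satisfies $N_0\ge(1-\eta)n$ and

$$
R(N_0)-R(N)\le\varepsilon_J:=M/(\gamma J).
$$

Run Algorithm 1 on $N$ patients, with the posterior mean as the learner. The test is valid by Theorem 1.

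Under the no-effect law, each $\hat m_j$ is trained on $(J-1)b\ge N_0$ i.i.d. records. Its average error is therefore at most $R(N)+\varepsilon_J$. The assignments are independent of $\theta$ given the blinded data, so (10) applies. With $V=V_\theta(m_{[N]})$, it gives

$$
\mathbb E\{V_\theta(\hat m_j)-V\}^2\le M\varepsilon_J.
$$

By (2) and the Cauchy–Schwarz inequality, the mean absolute difference under the alternative is at most $M\varepsilon_J^{1/2}$. Given $\theta$, the quantity $V$ depends only on $D$ and the blinded records. Theorem 2 and Markov's inequality show that the average power is at least

$$
\mathbb E\Psi(\delta_\theta,V)-M(\gamma+\varepsilon_J^{1/4})-o(1). \tag{11}
$$

It remains to compare $V$ with the error of the given learner $\hat m$. Train $\hat m$ and $m_{[N_0]}$ within the first $N_0$ records. Select the one with smaller empirical weighted loss on the next $N-N_0$ records. The selected rule has average error

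$$
\mathbb E\min\{V_\theta(\hat m),V_\theta(m_{[N_0]})\}+o(1),
$$

which is at least $R(N)$ by (10). Hence $\mathbb E\{V_\theta(m_{[N_0]})-V_\theta(\hat m)\}^+\le\varepsilon_J+o(1)$. Applying (10) to $m_{[N_0]}$ gives

$$
\mathbb E\{V-V_\theta(\hat m)\}^+\le M\varepsilon_J^{1/2}+o(1).
$$

Since $\Psi$ is Lipschitz and nonincreasing in $V$, (11) remains true with $V_\theta(\hat m)$ in place of $V$. Choose $\gamma$ small, then $J$ large, and apply A.4. ∎

### B.6 Lemmas with proof

**Lemma 1.** Suppose that $|g|\le1$, $Pg=0$, and the fold and reserve are i.i.d. from $P$. Then the variable $U$ in Step 3 of Algorithm 1 is uniform and independent of $\mathbf o_{T^*}$, and $\mathbf o_{T^*}\sim P^{\otimes b}$.

*Proof.* Let $\mathsf K_\uparrow,\mathsf K_\downarrow$ be the transition kernels of the two steps. For lists other than $\dagger$, put $\Gamma(\mathbf o,\tilde{\mathbf o})=1$ if they are equal, and $\Gamma(\mathbf o,\tilde{\mathbf o})=G^-(\mathbf o)/G^+(\tilde{\mathbf o})$ otherwise. We claim that

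$$
P^{\otimes b}(d\tilde{\mathbf o})\,\mathsf K_\downarrow(\tilde{\mathbf o},d\mathbf o)=\Gamma(\mathbf o,\tilde{\mathbf o})\,P^{\otimes b}(d\mathbf o)\,\mathsf K_\uparrow(\mathbf o,d\tilde{\mathbf o}). \tag{12}
$$

A replacement always changes the list, since it changes the sign of $g$ at one coordinate. On the diagonal, (12) therefore says $1-Pg^-=1-Pg^+$, which holds because $Pg=0$. For lists differing at coordinate $i$, both sides equal

$$
P^{\otimes b}(d\mathbf o)\,P(d\tilde o_i)\,\frac{g^-(o_i)g^+(\tilde o_i)}{G^+(\tilde{\mathbf o})}.
$$

Given $T=l$, the path $(\mathbf o_0,\dots,\mathbf o_r)$ has law

$$
\mathsf M_l=P^{\otimes b}(d\mathbf o_l)\prod_{i=l}^{r-1}\mathsf K_\uparrow(\mathbf o_i,d\mathbf o_{i+1})\prod_{i=0}^{l-1}\mathsf K_\downarrow(\mathbf o_{i+1},d\mathbf o_i).
$$

The indices at which the path is not $\dagger$ form an interval containing $T$. On paths for which this interval contains $l$ and $l+1$, (12) gives $\mathsf M_{l+1}=\Gamma(\mathbf o_l,\mathbf o_{l+1})\mathsf M_l$. By construction, $w_{l+1}/w_l$ equals the same ratio.

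Hence the normalized weights depend only on the path and give the conditional law of $T$. Given the path, $U$ is the randomized probability integral transform of $T$, and $T^*$ is an independent copy of $T$. Both conclusions follow. ∎

**Lemma 2.** In the setting of Lemma 1, suppose that $b\to\infty$, $r/\sqrt b\to\infty$, and $v=Pg^2$ is bounded away from zero. Let $\bar S=b^{-1/2}\sum_ig(o_i)$ for the original fold. Then $\Phi^{-1}(U)=\bar S/\sqrt v+o_p(1)$, uniformly in $(P,g)$.

*Proof.* Put $\kappa=Pg^+=Pg^-\ge v/2$. Reindex the path so that the original fold has index zero, and write $S_l=G_l^+-G_l^-$. Fix $t_0\ge1$. With probability tending to one, the path contains all indices $|l|\le t_0\sqrt b$.

On this range, only $O(\sqrt b)$ records have changed. Thus, uniformly,

$$
G_l^\pm/b=\kappa+O_p(b^{-1/2}),\qquad b^{-1}\sum_i g^\pm(o_{l,i})^2=P(g^\pm)^2+O_p(b^{-1/2}).
$$

In particular, with probability tending to one, $\dagger$ is not reached on this range.

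An up-step increases $S_l$ by at most $2$, with conditional mean

$$
P(g^+)^2+\kappa\sum_i g^-(o_{l,i})^2/G_l^-=v+o_p(1).
$$

Doob's inequality gives $S_l=S_0+lv+o_p(\sqrt b)$ uniformly. Replacements occur independently with probability $\kappa$, and each changes $\log w_l$ by $-S_l/(b\kappa)+O_p(1/b)$. A second use of Doob's inequality, and the same argument for down-steps, give

$$
\log w_l=-\bar S\,\frac{l}{\sqrt b}-\frac{vl^2}{2b}+o_p(1)\qquad\text{uniformly for }|l|\le t_0\sqrt b. \tag{13}
$$

For the tails, put $l_0=\lfloor t_0\sqrt b\rfloor$ and work on the event $|\bar S|\le t_0v/2$. Along up-steps, $G^-$ decreases and $G^+$ increases. Outside an event of vanishing probability, every replacement after $l_0$ therefore multiplies the weight by at most

$$
G_{l_0}^-/G_{l_0}^+\le1-\frac{t_0v}{3\kappa\sqrt b}.
$$

Summing a geometric series bounds the conditional mean of $b^{-1/2}\sum_{l>l_0}w_l$ by $3w_{l_0}/(t_0v)$. By (13), $w_{l_0}\le1+o_p(1)$. The other tail is treated in the same way.

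Since $\bar S=O_p(1)$, letting $b\to\infty$ and then $t_0\to\infty$ yields

$$
U=\frac{\int_{-\infty}^0e^{-\bar St-vt^2/2}\,dt}{\int_{-\infty}^{\infty}e^{-\bar St-vt^2/2}\,dt}+o_p(1)=\Phi(\bar S/\sqrt v)+o_p(1).
$$

Tightness of $\bar S/\sqrt v$ allows us to apply $\Phi^{-1}$. ∎

**Lemma 3.** In the setting of B.4, condition (4) implies:

(i) $\mathbb E\{|h(C_1)-e_1\rho_1|\mid I_1=1\}\to0$.

(ii) $\tilde V-V\to0$ and $n^{-1}\sum_ie_i^2-V\to0$ in probability.

(iii) $\mathbb E(\rho_i\mid D,C)=1$ and $\mathbb E|\mathrm{cov}(\rho_1,\rho_2\mid D,C)|\to0$.

*Proof.* The set $\mathcal I$ is independent of the data. Its size lies in $[n^{3/4}/2,\,2n^{3/4}]$ with probability tending to one, also conditionally on $I_1=1$.

Consider nested subsets of $[n]$ that omit at most $2n^{3/4}$ indices, and a record outside both. By (3) and (4), their predictive densities at that record's covariate are close in mean square, uniformly over the subsets. Their means and variances are then close as well. So are their values at the record's outcome, whose conditional density is at most $1/c$. We call this property *stability*. Applied to $[n]\setminus\mathcal I\subset[n]\setminus\{1\}$, it proves (i).

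For (ii), let $\mathrm{av}$ denote the average over $i\in\mathcal I$. Write $\sigma_i=\sigma(X_i)$, and let $\approx$ mean equality up to $o_p(1)$. Then

$$
V\approx V_\theta(m_{-\mathcal I})\approx\mathrm{av}\,\frac{\{Y_i-m_{-\mathcal I}(X_i)\}^2}{\sigma_i^2}\approx\mathrm{av}\,e_i^2\approx\frac1n\sum_ie_i^2.
$$

The first and third steps use stability. The second is the law of large numbers given $\mathcal H$. The fourth holds because $\mathcal I$ is independent of the $e_i$.

Next let $S_i=[n]\setminus\{j\in\mathcal I:j\ge i\}$. Then

$$
\tilde V\approx\mathrm{av}\,\frac{v_{-\mathcal I}(X_i)}{\sigma_i^2}\approx\mathrm{av}\,\frac{v_{S_i}(X_i)}{\sigma_i^2}\approx\mathrm{av}\,\frac{\{Y_i-m_{S_i}(X_i)\}^2}{\sigma_i^2}\approx\mathrm{av}\,e_i^2.
$$

The first step is the law of large numbers given $\mathcal H$, and the second and fourth use stability. In the third, the differences are bounded martingale differences when the records in $\mathcal I$ are revealed in increasing order, with $\theta$ integrated out. This proves (ii).

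For (iii), Bayes' rule shows that the posterior of $\theta$ given $(D,C)$ has density $1/\rho_1$ with respect to its posterior given $(D,C_{-1},X_1)$. Hence $\mathbb E(\rho_1\mid D,C)=1$.

Let $\mathcal G=(D,C_{-\{1,2\}},X_1,X_2)$. Write $f_{12}$ and $f_1$ for the conditional densities of $(Y_1,Y_2)$ and of $Y_1$ given $\mathcal G$. Bayes' rule gives

$$
\mathbb E(\rho_1\rho_2\mid D,C)=\frac{q_{-1}(Y_1\mid X_1)\,q_{-2}(Y_2\mid X_2)}{f_{12}(Y_1,Y_2)}=\frac{q_{-1}(Y_1\mid X_1)}{f_1(Y_1)}.
$$

The information in $\mathcal G$ lies between that defining $q_{-\{1,2\}}(\cdot\mid X_1)$ and that defining $q_{-1}(\cdot\mid X_1)$. As in (3),

$$
\mathbb E\int\{q_{-1}(y\mid X_1)-f_1(y)\}^2\nu(dy)\le\ell(n-1)-\ell(n-2)\longrightarrow0.
$$

Since $f_1\ge c$ and $Y_1$ has conditional density at most $1/c$, the ratio above tends to one in $L^1$. This proves (iii). ∎
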